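\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\om}{\omega}
\newcommand{\sg}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\res}{{\restriction}}

\title{On pantachies, the perfect set property,\\ and maximal chains in Borel orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, relative to an inaccessible cardinal, ZF+DC is consistent with the existence of a pantachy together with the perfect set property and the doughnut property of all sets of reals. Such a pantachy contains no $\om_1$-sequence. We also prove that in the random real model every Borel quasi-order has a $\mathbf\Delta^1_2$ maximal chain. Hence Hausdorff's maximal principle for Borel orders is consistent with an invariant extension of Lebesgue measure to all sets.
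\end{abstract}

\section{Introduction}

Hausdorff \cite{h07,h09} compared real sequences by their final behaviour, letting $x<^*y$ iff $x(n)<y(n)$ for almost all $n$. He called a maximal chain of this order a \emph{pantachy}. Using the axiom of choice he showed that pantachies exist and that each of them contains increasing $\om_1$-sequences.

Some choice is indispensable here. Kanovei and Lyubetsky \cite{kan,kl12,kl14} proved that in the Solovay model all real-ordinal definable (ROD) chains of Borel quasi-orders, and even all ROD thin sets, are countably cofinal. So no pantachy is ROD there. The argument of \cite{kl14} rests on the absence of definable $\om_1$-sequences of Borel sets of bounded rank. In the other direction, Schilhan \cite{sch2} showed that pantachies, like all maximal sets of a similar kind, do not require a wellordering of $\R$. His models still contain Vitali sets and Bernstein sets.

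Our first theorem shows that a pantachy implies none of these pathologies, and not even the $\om_1$-sequences that Hausdorff found in it.

\begin{theorem}\label{A}
If ZFC with an inaccessible cardinal is consistent, then so is ZF+DC together with the following statements.
\begin{enumerate}
\item[\rm(i)] There is a $<^*$-chain $C\subseteq\R^\om$ such that every $z\in\R^\om$ is eventually equal to a member of $C$, or else is infinitely often above and infinitely often below some member of $C$.
\item[\rm(ii)] Every uncountable set of reals has a perfect subset.
\item[\rm(iii)] Every $X\subseteq2^\om$ has the doughnut property: for some partial function $f:\om\to2$ with coinfinite domain, the set $\{z:f\subseteq z\}$ is included in $X$ or disjoint from $X$.
\end{enumerate}
\end{theorem}

The chain in (i) is a pantachy, and its closure under finite changes is a maximal chain of the non-strict order $\le^*$. By (ii) the model has no Bernstein set and no $\om_1$-sequence of distinct reals. By (iii) it has no Vitali set and no free ultrafilter on $\om$, since either of these yields a set in which membership is reversed by every change of one digit. The inaccessible is needed already for (ii), by Specker's theorem.

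Theorem~\ref{A} is proved in Sections~\ref{slots}--\ref{reg} by $\sg$-closed forcing over the Solovay model. The general scheme, in which a condition promises that all later points will be generic, follows the work on mad families by Horowitz and Shelah \cite{hs} and the weakly balanced forcing of Larson and Zapletal \cite{lz}. Generic chains with finite conditions go back to Kunen and Laver \cite{lav}. The difficulty specific to chains is that mutually generic sequences are incomparable, so independent copies of a condition cannot be amalgamated. Instead we \emph{stack} a perfect set of copies one above another, in all cuts at once, and keep the promises of every copy (Section~\ref{stack}).

The second main result concerns arbitrary Borel orders.

\begin{theorem}\label{B}
In the extension of $L$ by $\kappa\ge\om_1$ random reals, every Borel chain of a Borel quasi-order extends to a $\mathbf\Delta^1_2$ maximal chain. Consequently, if ZF is consistent, then so is ZF+DC with the statements ``every Borel quasi-order has a maximal chain'' and ``Lebesgue measure has a translation invariant countably additive extension to all sets of reals''.
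\end{theorem}

The proof is in Section~\ref{random}. The closest earlier result is Schilhan's theorem \cite{sch1} that in the iterated Sacks model every analytic hypergraph has a $\mathbf\Delta^1_2$ maximal independent set. In the random model this fails even for antichains, because a maximal antichain of the Vitali relation is a Vitali set. Thus Theorem~\ref{B} depends on a special feature of chains.

A pantachy does imply one irregularity, namely a set without the Baire property (Section~\ref{last}). We have not been able to decide whether it implies a set that is not Lebesgue measurable.

\section{Notation}

The relations $<^*$, $\le^*$, $=^*$ are applied to sequences with values in $\bar\R=[-\infty,+\infty]$. A number also denotes the constant sequence with this value. Up to Section~\ref{reg}, a \emph{chain} is a set whose distinct members are $<^*$-comparable.

A \emph{cut} of a chain is a partition $(A,B)$ of it with $A<^*B$; either side may be empty. If $C\subseteq C'$, then a cut of $C'$ is \emph{inside} a cut $c$ of $C$ if it restricts to $c$. Among such cuts there is a lowest and a highest one. We write $\om^*$ for the order of the negative integers. The sets $2^k$, $2^\om$ and $2^k\times\Z$ are ordered lexicographically.

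In Sections~\ref{slots}--\ref{reg} the universe is the Levy collapse of an inaccessible cardinal $\Omega$ over $L$, and $W$ is the class of hereditarily ROD sets. It contains all reals and satisfies ZF+DC. A \emph{small model} is one of the form $L[s]$, where $s$ is a real. We use the following facts from \cite{sol}, for $N=L[s]$.
\begin{itemize}
\item[(S1)] $N$ has only countably many subsets of any $\lambda<\Omega$. Every real that is ordinal definable from $s$, briefly OD$(s)$, belongs to $N$.
\item[(S2)] Every real belongs to $N[H]$ for some $\lambda<\Omega$ and some $N$-generic $H\in\lambda^\om$.
\item[(S3)] Let $G$ be $N$-generic for a forcing of size $<\Omega$ in $N$. Suppose that a statement with parameters $G$, $s$ and ordinals is true. Then there is a condition in $G$ such that the statement is true of every $N$-generic filter containing that condition.
\end{itemize}

\section{Slots and generic chains}\label{slots}

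A \emph{slot} is a set $\sg=\{x\in\Q^\om:A<^*x<^*B\}$, where $(A,B)$ is a cut of an enumerated countable chain in $\Q^\om$. We write $\sg=(A,B)$ and call the members of $A$ and $B$ the lower and upper \emph{walls}. A finite chain $F$ is \emph{sorted from $m$} if $u(n)<v(n)$ whenever $u<^*v$ are in $F$ and $n\ge m$.

\begin{lemma}\label{ins}
Let $Z\subseteq\Q^\om$ be a countable chain and let a finite $F\subseteq Z$ be sorted from $m$. Then every cut of $Z$ is filled by some $x\in\Q^\om$, with $x\res m$ prescribed, such that $F\cup\{x\}$ is sorted from $m$.
\end{lemma}

\begin{proof}
Choose finite sets $F=F_m\subseteq F_{m+1}\subseteq\cdots$ with union $Z$, such that $F_n$ is sorted from $n$. For $n\ge m$ take $x(n)$ in the appropriate interval between the $n$th values of the members of $F_n$.
\end{proof}

The same diagonal construction shows that $\sg'\subseteq\sg$ iff every lower wall of $\sg$ is $\le^*$ some lower wall of $\sg'$, and dually for upper walls.

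Let $\Gamma$ be the group of maps $\psi(x)(n)=\psi_n(x(n))$, where each $\psi_n$ is an order automorphism of $\Q$, extended to $\bar\R$. Such maps take slots to slots.

Let $\bar\sg=(\sg_j)_{j\in J}$ be a countable family of slots. We call the indices $j$ \emph{sorts}. Given countable linear orders $I_j$, let $\Sigma(\bar\sg,\bar I)$ consist of all families $x=(x_{j,i})_{j\in J,\,i\in I_j}$ such that
\[
x_{j,i}\in\sg_j,\qquad\text{and}\qquad x_{j,i}<^*x_{j,i'}\ \text{ for } i<i'.
\]
We write $\Sigma(\bar\sg,I)$ if all $I_j$ equal $I$.

A \emph{basic set} $[x;F,m]$ is given by a point $x$, a finite set $F$ of variables $(j,i)$ and walls, and a number $m$ such that, at $x$, the members of $F$ of each sort are sorted from $m$. It consists of all $x'$ with this same property that also satisfy $x'_{j,i}\res m=x_{j,i}\res m$ for $(j,i)\in F$. The basic sets form a countable base of a topology.

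A decreasing sequence of basic sets, in which $m\to\infty$ and $F$ exhausts all variables and walls, has exactly one common point. So a countable intersection of dense open sets is dense. We call such an intersection \emph{large}.

If a small model $N$ contains $\bar\sg$ and $\bar I$, then a point is \emph{$N$-generic} if it lies in all dense open sets coded in $N$. This is genericity for the countable poset of basic sets. By (S1), the $N$-generic points form a large set.

\begin{lemma}\label{top}
\begin{enumerate}
\item[\rm(i)] If $\sg'_j\subseteq\sg_j$ for all $j$, then the inclusion $\Sigma(\bar\sg',\bar I)\to\Sigma(\bar\sg,\bar I)$ is continuous and has dense range. In particular the topology does not depend on the choice of walls, and members of $\Gamma$ induce homeomorphisms.
\item[\rm(ii)] If $I'_j\subseteq I_j$, possibly empty, then the restriction $\rho:\Sigma(\bar\sg,\bar I)\to\Sigma(\bar\sg,\bar I')$ is continuous, open and onto.
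\item[\rm(iii)] If the data of {\rm(ii)} belong to $N$, then $x$ is $N$-generic iff $\rho(x)$ is $N$-generic and $x$ is $N[\rho(x)]$-generic in the fibre over $\rho(x)$. This fibre is again a space of the above kind, with the coordinates of $\rho(x)$ as additional walls.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a\le^*a'$, where $a'$ is a lower wall of $\sg'_j$. Then the requirement ``$x_{j,i}(n)>a(n)$ for all $n\ge m$'' defines an open subset of $\Sigma(\bar\sg',\bar I)$. Upper walls are treated in the same way, and continuity follows. The range is dense because any point can be moved into any basic set by changing finitely many values.

(ii) The image of $[x;F,m]$ is $[\rho(x);F',m]$, where $F'$ is $F$ without the omitted variables. Indeed, Lemma~\ref{ins} allows us to insert the omitted variables one at a time, starting with those in $F$.

(iii) By (ii), the open algebra of the smaller space is a complete subalgebra of that of the larger one. The quotient forcing consists of the basic sets which meet the fibre. So this is the usual factorization of a generic extension.
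\end{proof}

\section{Charts}\label{charts}

A slot $(A,B)$ is \emph{proper} if $A$ has no greatest and $B$ no least element; empty sides are allowed. The four \emph{standard} slots are those in which $A$ is $\varnothing$ or $\{-1/k:k\ge1\}$, and $B$ is $\varnothing$ or $\{1/k:k\ge1\}$.

A \emph{chart} is a map $\chi(x)(n)=\chi_n(x(n))$, where each $\chi_n:\bar\R\to\bar\R$ is continuous and strictly increasing. Let $c=(A,B)$ be a cut of a chain in $\R^\om$. We say that $\chi$ \emph{presents} $c$ on a proper slot $\sg=(A',B')$ if
\begin{itemize}
\item $\chi[A'\cup\{-\infty\}]$ and $A\cup\{-\infty\}$ are mutually $\le^*$-cofinal, and
\item $\chi[B'\cup\{+\infty\}]$ and $B\cup\{+\infty\}$ are mutually $\le^*$-coinitial.
\end{itemize}
Then $\chi$ maps $\sg$ into the cut $c$ and preserves $<^*$.

\begin{lemma}\label{std}
\begin{enumerate}
\item[\rm(i)] Every proper slot is $\theta[\kappa]$ for a standard slot $\kappa$ and some $\theta\in\Gamma$.
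\item[\rm(ii)] Let $(A,B)$ be a cut. Suppose we are given an enumerated countable family mutually cofinal with $A\cup\{-\infty\}$, and another mutually coinitial with $B\cup\{+\infty\}$. Then the cut has a presentation on a standard slot.
\end{enumerate}
Both $\theta$ and the presentation are explicitly definable from the given enumerations.
\end{lemma}

\begin{proof}
(ii) If the first family has a $\le^*$-greatest member $a$, use a standard slot without lower walls and the node $-\infty\mapsto a(n)$. Otherwise extract, by taking first suitable terms, a cofinal sequence $a_1<^*a_2<^*\cdots$ of eventually finite members. Then use the nodes $-\infty\mapsto-\infty$ and $-1/i\mapsto a_i(n)$. Treat the upper side in the same way.

For each $n$ keep the nodes with $i\le k(n)$, where $k(n)\le n$ is the largest number for which they are strictly increasing. Then $k(n)\to\infty$. Interpolate between the nodes by a fixed rule, and use the identity for the finitely many $n$ where no choice of $k(n)$ works.

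The proof of (i) is the same, with piecewise linear interpolation and slope $1$ outside the nodes.
\end{proof}

We call the result of (ii) the \emph{standard presentation} of the cut.

\section{The forcing}\label{forc}

\begin{definition}
A \emph{condition} $p\in W$ consists of:
\begin{itemize}
\item a chain $C_p\subseteq\R^\om$;
\item a family $\bar\sg=(\sg_j)_{j\in J_p}$ of proper slots, where $J_p\subseteq\om$;
\item a function which assigns to every cut $c$ of $C_p$ a sort $j(c)\in J_p$ and a chart $\chi_c$ presenting $c$ on $\sg_{j(c)}$;
\item a sequence of dense open subsets of $\Sigma_p=\Sigma(\bar\sg,\Z)$, with intersection $\G_p$.
\end{itemize}
The slots and the dense open sets are coded by a real, the \emph{code} of $p$. We freely rename countable sets of sorts as subsets of $\om$.
\end{definition}

A \emph{pair of ends} of $\sg=(A,B)$ is a pair of proper slots $\sg^-=(A,B')$ and $\sg^+=(A',B)$, where $B'$ and $A'$ are nonempty subsets of $\sg$ and $B'<^*A'$. A point $g\in\Sigma_p$ determines a pair of ends of each $\sg_j=(A_j,B_j)$, namely
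\[
\sg_j^-[g]=(A_j,\{g_{j,i}:i<0\}),\qquad \sg_j^+[g]=(\{g_{j,i}:i\ge0\},B_j).
\]

\begin{definition}\label{ord}
We let $q<p$ iff $C_p\subseteq C_q$ and there is a \emph{witness} as follows. It consists of pairwise distinct sorts $j^-,j^+\in J_q$ and maps $\psi_j^-,\psi_j^+\in\Gamma$, for $j\in J_p$, which satisfy (1)--(3).
\begin{enumerate}
\item[(1)] The images under $\psi_j^\pm$ of the slots of $q$ of sorts $j^\pm$ form a pair of ends $\sg_j^\pm$ of $\sg_j$.
\item[(2)] Let $c$ be a cut of $p$ of sort $j$. Then the lowest cut of $q$ inside $c$ has sort $j^-$ and chart $\chi_c\psi_j^-$, and the highest one has sort $j^+$ and chart $\chi_c\psi_j^+$.
\item[(3)] $\pi[\G_q]\subseteq\G_p$, where $\pi:\Sigma_q\to\Sigma_p$ is defined by
\[
\pi(x)_{j,i}=\psi_j^-(x_{j^-,i})\ \text{ for } i<0,\qquad
\pi(x)_{j,i}=\psi_j^+(x_{j^+,i})\ \text{ for } i\ge0.
\]
\end{enumerate}
\end{definition}

Thus $q$ is unrestricted in the middle of each cut of $p$, but its two ends are uniform across each sort and keep the promise $\G_p$. Witnesses compose, with sorts $(j^-)^-$ and $(j^+)^+$, and the maps $\pi$ compose accordingly. So $<$ is transitive. Let $\PP$ be the resulting forcing. It is nonempty, since there is a condition with the empty chain.

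Let $Z(q,p)$ be the range of $\pi$. We give it the topology of the space with slots $\sg_j^-$, indexed by $\om^*$, and $\sg_j^+$, indexed by $\om$. By Lemma~\ref{top}, $\pi$ is a continuous open map onto $Z(q,p)$. The inclusion $Z(q,p)\to\Sigma_p$ is continuous, since the two ends of $\sg_j$ are separated by a wall.

\begin{lemma}\label{step}
Let $M$ be a small model containing the code of $p$, and let $g\in\Sigma_p$ be $M$-generic. Then there is a condition $p[g]<p$ with ends $\sg_j^\pm[g]$, whose chain is
\[
C_p\cup\{\chi_c(g_{j(c),i}):c\text{ is a cut of }C_p,\ i\in\Z\},
\]
and such that all points of $\pi[\G_{p[g]}]$ are $M$-generic.
\end{lemma}

\begin{proof}
Inside a cut $c$ of sort $j$, present the lowest and the highest new cut by $\chi_c$ on $\sg_j^-[g]$ and $\sg_j^+[g]$. These slots are the sorts $j^-$ and $j^+$, and $\psi_j^\pm$ is the identity. Every other cut lies between two consecutive new elements and gets its standard presentation. Let $\G_{p[g]}$ be the set of $M[g]$-generic points.

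If $x$ is such a point, then by Lemma~\ref{top}(iii) the family $(x_{j^-,\cdot},\,g_{j,\cdot},\,x_{j^+,\cdot})_j$ is $M$-generic in $\Sigma(\bar\sg,\Z+\Z+\Z)$. Its restriction $\pi(x)$ is therefore $M$-generic, and so lies in $\G_p$.
\end{proof}

\begin{lemma}\label{closed}
Every sequence $p_0>p_1>\cdots$ has a lower bound.
\end{lemma}

\begin{proof}
Fix witnesses for $p_{m+1}<p_m$. We define a condition $q$ with $C_q=\bigcup_mC_{p_m}$.

\emph{Sorts.} For a sign $\ve$, an \emph{$\ve$-thread} is a sequence $t=(j_m)_{m\ge n}$, with $j_m\in J_{p_m}$ and $j_{m+1}=j_m^\ve$, which cannot be prolonged to the left. Every sort of every $p_m$ lies on exactly one $\ve$-thread. Put
\[
\Psi_m=\psi^\ve_{j_n}\psi^\ve_{j_{n+1}}\cdots\psi^\ve_{j_{m-1}},\qquad
\sg_t=\bigcap_{m\ge n}\Psi_m[\sg_{j_m}].
\]
This is a proper slot. It has the walls of $\sg_{j_n}$ on one side, and the inner walls of all the successive ends on the other side. The sorts of $q$ are the threads, with their signs, and the four standard slots.

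\emph{Charts.} Let $c$ be a cut of $C_q$, with restrictions $c_m$ to $C_{p_m}$. Suppose that $c_{m+1}$ is the lowest cut inside $c_m$ for all large $m$, or the highest one for all large $m$. Then the sorts $j(c_m)$ eventually follow a thread $t$ of the corresponding sign. Give $c$ the sort $t$ and the chart $\chi_{c_m}\Psi_m^{-1}$. By (2) this chart is the same for all large $m$, and it presents $c$ on $\sg_t$. Every other cut gets the standard presentation obtained from the images of the walls, and of $\pm\infty$, under the charts $\chi_{c_m}$.

For $j\in J_{p_n}$ let $j^\ve$ be the $\ve$-thread through $j$, and let $\psi_j^\ve$ be the map $\Psi_n^{-1}$ of this thread. Then (1) and (2) hold for $q$ and $p_n$. Let $\pi_n:\Sigma_q\to\Sigma_{p_n}$ be the associated map.

\emph{The promise.} It suffices to show that $\pi_n^{-1}[D]$ is dense for each of the dense open sets $D$ of $p_n$. We can then take all these preimages as the dense open sets of $q$.

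For $m>n$ put $Z_m=Z(p_m,p_n)$, and let $Z_\infty=Z(q,p_n)$. The set $D\cap Z_m$ is open in $Z_m$. It is also dense there, as it includes the image of $\G_{p_m}$. A basic set $U$ of $Z_\infty$ mentions only finitely many walls, so $U=U'\cap Z_\infty$ for some $m$ and some open $U'\subseteq Z_m$. The nonempty open set $U'\cap D$ meets $Z_\infty$ by Lemma~\ref{top}(i). Thus $D\cap Z_\infty$ is dense in $Z_\infty$. Since $\pi_n$ is an open map onto $Z_\infty$, we are done.
\end{proof}

It follows that a $\PP$-generic extension of $W$ has no new reals and satisfies DC; see \cite{kar}. This extension is the model for Theorem~\ref{A}. Let $C$ be the union of the chains $C_p$ over the generic filter.

\begin{proof}[Proof of Theorem \ref{A}(i)]
Fix $p$ and $z\in\R^\om$. We may assume that $z$ is $\le^*$-comparable with every member of $C_p$ and eventually equal to none. Then $z$ determines a cut $c$, say of sort $j$ and with chart $\chi$. If $a$ is a lower wall of $\sg_j$ or $-\infty$, then $\chi(a)(n)<z(n)$ for infinitely many $n$.

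For every $k$, the open set of all $x\in\Sigma_p$ such that $\chi(x_{j,0})(n)<z(n)$ for some $n\ge k$ is dense. Indeed, consider a basic set $[x;F,m]$ with $(j,0)\in F$. Let $a$ be the greatest lower wall of sort $j$ in $F$, or $-\infty$ if there is none. Choose $n\ge m,k$ with $\chi(a)(n)<z(n)$. Now change the $n$th values of the variables of sort $j$ in $F$ to an increasing list of rationals close enough to $a(n)$.

The same holds with the inequality reversed. Therefore, if $g$ is sufficiently generic, then the element $\chi(g_{j,0})$ of $C_{p[g]}$ is infinitely often below and infinitely often above $z$.
\end{proof}

\section{Stacking a perfect set of conditions}\label{stack}

Throughout this section $N=L[s]$, and $p$ is an OD$(s)$ condition with slots $\bar\sg$. Write $q<_Np$ if $q<p$ with a witness such that all points of $\pi[\G_q]$ are $N$-generic. Such conditions exist by Lemma~\ref{step}, and $q'<q<_Np$ implies $q'<_Np$.

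Put $X=\Sigma_p\times\lambda^\om$, where $\lambda<\Omega$ is infinite. A \emph{template} is a basic open set $U\subseteq X$ together with an OD$(s)$ function of the following kind. To every $N$-generic $(g,H)\in U$ it assigns conditions $q'<q<p$ and witnesses for both relations, such that the ends of $q'$ over $p$, under the composed witness, are $\sg_j^\pm[g]$.

\begin{lemma}\label{norm}
Let $q<_Np$ and let $x$ be a real. For every large enough $\lambda<\Omega$ there is a template and an $N$-generic $(g,H)\in U$ at which the template yields $q$, with $x\in N[g,H]$. Any true statement about $q$ and $x$, with parameters $s$ and ordinals, can be assumed to hold at all $N$-generic points of $U$, where $x$ is given by a fixed name $\dot x$.
\end{lemma}

\begin{proof}
Let $q'=q[h]$, as in Lemma~\ref{step}. Since $h\in\G_q$, the point $g=\pi(h)$ is $N$-generic. The ends of $q'$ over $p$ are $\sg_j^\pm[g]$. The objects $q$, $q'$, $x$ and the witnesses are ordinal definable from one real. By (S2) this real lies in $N[g,H]$ for some $N[g]$-generic $H\in\lambda^\om$, and $\lambda$ can be increased at will. It remains to fix a name for this real and apply (S3).
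\end{proof}

For $g\in\Sigma_p$ let $Y[g]$ be the space, with all index orders equal to $\Z$, that has the following sorts:
\begin{itemize}
\item $(j,-)$ and $(j,+)$ for $j\in J_p$, with slots $\sg_j^-[g]$ and $\sg_j^+[g]$;
\item $(e,\kappa)$ for $e\in\om$ and $\kappa$ a standard slot, with slot $\kappa$.
\end{itemize}

\begin{lemma}\label{fus}
Let $U_0,U_1\subseteq X$ be basic open sets and let $o\in\Sigma_p$ be $N$-generic. There are $N$-generic points $(g_y,H_y)\in U_{y(0)}$, depending continuously on $y\in2^\om$, and a large set $\mathcal Y\subseteq Y[o]$, such that:
\begin{enumerate}
\item[\rm(a)] $o_{j,-1}<^*g_{y,j,i}<^*g_{y',j,i'}<^*o_{j,0}$ for all $y<y'$ and all $j,i,i'$;
\item[\rm(b)] for every $y$, every $w\in\mathcal Y$ is $N[g_y,H_y]$-generic as a point of $Y[g_y]$.
\end{enumerate}
If $U_0=U_1$ forces that a real $\dot x$ is not in $N$, then we can also make the reals $\dot x[g_y,H_y]$ pairwise distinct.
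\end{lemma}

\begin{proof}
Let $\rho_j$ be the slot $(\{o_{j,-1}\},\{o_{j,0}\})$. Put
\[
X'=\Sigma(\bar\rho,\Z)\times\lambda^\om,\qquad
X'_k=\Sigma(\bar\rho,2^k\times\Z)\times(\lambda^\om)^{2^k}.
\]
For a basic set $S\subseteq X'_k$ and $t\in2^k$, let $S(t)\subseteq X'$ be its projection to the $t$th copy. It is open by Lemma~\ref{top}(ii). For any nonempty open $O\subseteq S(t)$ we can shrink $S$ so that $S(t)\subseteq O$.

\emph{The fusion.} We construct basic sets $S_k\subseteq X'_k$, $k\ge1$. Start with $S_1(0)\subseteq U_0$ and $S_1(1)\subseteq U_1$, which is possible by Lemma~\ref{top}(i).

Suppose that $S_k$ is given by $F$ and $m$. To pass to $X'_{k+1}$, replace each variable of the copy $t$ in $F$ by two variables, in the copies $t0$ and $t1$, with the same first $m$ values. Require the enlarged set to be sorted from $m$, and duplicate the requirement on $H$. By Lemma~\ref{ins} this defines a nonempty basic set. Selecting one successor of each $t$ maps it into $S_k$.

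Now shrink this set to $S_{k+1}$, with two aims. First, we make sure that in the limit $m\to\infty$ and that all variables, walls and values of $H$ are mentioned in every copy. Second, we treat the next pair $(D,B)$ from a list of all pairs in which $D\subseteq X'\times Y[o]$ is a dense open set coded in $N[o]$ and $B\subseteq Y[o]$ is basic. Going through the finitely many $t$, we shrink both $S_{k+1}$ and $B$ until we have a basic $B'\subseteq B$ with
\[
S_{k+1}(t)\times B'\subseteq D\quad\text{for all }t\in2^{k+1}.
\]

Let $(g_y,H_y)$ be the point in $\bigcap_kS_k(y\res k)$. Each inequality in (a) is imposed at some stage and is kept afterwards. For each $D$, the union of the corresponding sets $B'$ is dense open. Let $\mathcal Y$ be the intersection of these unions. Then $(g_y,H_y,w)$ is $N[o]$-generic for all $y$ and all $w\in\mathcal Y$.

\emph{Proof of {\rm(b)}.} Write $w=(u,v)$, where $u$ consists of the sorts $(j,\pm)$. By Lemma~\ref{top}(iii), the point $(u,o,g_y)$ is $N$-generic in
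\[
\Sigma(\bar\sg,\ \Z+\om^*+\Z+\om+\Z).
\]
Here $g_y$ is in the middle, surrounded by the two halves of $o$, and these by the two halves of $u$. Hence $(u,g_y)$ is $N$-generic in $\Sigma(\bar\sg,\Z+\Z+\Z)$. Moreover $(H_y,v)$ is generic over $N[u,g_y]$. By the product theorem and Lemma~\ref{top}(iii), $(g_y,H_y)$ is $N$-generic and $(u,v)$ is $N[g_y,H_y]$-generic in $Y[g_y]$.

\emph{Distinct values.} Consider the space
\[
X_k=\Sigma(\bar\sg,\ \om^*+2^k\times\Z+\om)\times(\lambda^\om)^{2^k},
\]
whose fibre over $o$ is $X'_k$. Fix $t\ne t'$. Let $S\subseteq X_k$ be a basic set whose projections to the copies $t$ and $t'$ lie in $U_0$. We claim that $S$ can be shrunk so that these two projections force incompatible initial segments of $\dot x$.

We may assume that $S$ mentions the indices $-1$ and $0$ of the copy $t$ in every sort that it mentions. The projection of $S$ to the copy $t$ includes basic sets $O_0,O_1$ that force different values of some $\dot x\res l$. Pick $(g^e,H^e)\in O_e$, and define pointwise
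\[
g^*_{j,i}=\min(g^0_{j,i},g^1_{j,i})\ \text{ for }i<0,\qquad
g^*_{j,i}=\max(g^0_{j,i},g^1_{j,i})\ \text{ for }i\ge0.
\]
Then $(g^*,H^0)$ is in the projection of $S$, so it extends to a point of $S$. The remaining coordinates of this point also give a point of $S$ together with either of $(g^0,H^0)$ and $(g^1,H^1)$.

Thus the two open sets of remaining coordinates that are compatible in $S$ with $O_0$ and with $O_1$, respectively, intersect. Within their intersection, decide $\dot x\res l$ on the copy $t'$. One of $O_0,O_1$ disagrees with this decision, and the claim follows.

The open sets given by the claim are coded in $N$, and $o$ is $N$-generic. By Lemma~\ref{top}(iii), the claim therefore also holds in the fibre $X'_k$. It remains to apply it to all pairs $t\ne t'$ at each stage of the fusion.
\end{proof}

\begin{lemma}[stacking lemma]\label{amal}
Consider two templates, on $U_0,U_1\subseteq X$, and points $(g_y,H_y)$ as in Lemma~\ref{fus}. Let $q'_y<q_y<p$ be given by the template with index $y(0)$ at $(g_y,H_y)$. Then there is a condition $r$ such that $r<q_y$ for all $y\in2^\om$.
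\end{lemma}

\begin{proof}
Let $j_y^\pm$ and $\psi_{y,j}^\pm$ be the composed witness for $q'_y<p$. To every sort $e$ of $q'_y$ we attach a sort $e^*$ of $Y[o]$ and a map $\eta_e\in\Gamma$. The dependence on $y$ is suppressed in this notation.
\begin{itemize}
\item If $e=j_y^\ve$, then $e^*=(j,\ve)$ and $\eta_e=(\psi_{y,j}^\ve)^{-1}$.
\item Otherwise $e^*=(e,\kappa)$ and $\eta_e=\theta$, where the slot of sort $e$ is $\theta[\kappa]$ as in Lemma~\ref{std}(i).
\end{itemize}
The map $e\mapsto e^*$ is injective, and $\eta_e$ takes the slot of $Y[g_y]$ of sort $e^*$ onto the slot of sort $e$. By (S1), these maps and the code of $q'_y$ belong to $N[g_y,H_y]$.

\emph{The chain.} Let $C_r$ consist of $\bigcup_yC_{q'_y}$ and the following additional elements. For each $y$, add
\begin{align*}
&\chi_d\eta_e(o_{j,i}),\ i<0,&&\text{to every cut $d$ of $q'_y$ of sort $e=j_y^-$};\\
&\chi_d\eta_e(o_{j,i}),\ i\ge0,&&\text{to every cut $d$ of $q'_y$ of sort $e=j_y^+$}.
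\end{align*}

Fix a cut $c$ of $p$, of sort $j$. Call the lowest and the highest cut of $q'_y$ inside $c$ \emph{extreme}. For an extreme $d$ we have $\chi_d\eta_e=\chi_c$. So the elements added to the extreme cuts are the $\chi_c(o_{j,i})$, independently of $y$.

Let the \emph{block} $K_y$ consist of the elements of $C_{q'_y}$ in $c$, together with the elements added to the non-extreme cuts of $q'_y$ inside $c$. It is a chain. It is mutually cofinal and mutually coinitial with $\{\chi_c(g_{y,j,i}):i\in\Z\}$, because the ends of $q'_y$ are $\sg_j^\pm[g_y]$. By (a), the blocks follow each other in the order of $y$, and all of them lie between $\chi_c(o_{j,-1})$ and $\chi_c(o_{j,0})$. Hence $C_r$ is a chain.

\emph{The charts.} The sorts of $r$ are those of $Y[o]$ and four more, for the standard slots. For a cut $d$ of $q'_y$ of sort $e$, define a cut $d^*$ of $C_r$ inside $d$ as follows.
\begin{itemize}
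\item If $e=j_y^-$, then $d^*$ is the lowest such cut.
\item If $e=j_y^+$, then $d^*$ is the highest such cut.
\item Otherwise $d$ is non-extreme and has received no new elements, and $d^*$ is the only such cut.
\end{itemize}
Give $d^*$ the sort $e^*$ and the chart $\chi_d\eta_e$. This chart presents $d^*$ on the slot of $Y[o]$ of sort $e^*$. The same cut $d^*$ arises from two different $y$ only when the cuts $d$ are extreme, and then the two assignments agree.

The remaining cuts get standard presentations. We check that Lemma~\ref{std}(ii) applies to them without any choice. There are three cases.
\begin{itemize}
\item The cut lies between two consecutive added elements.
\item The cut lies between an added element and one side of a non-extreme cut $d$. That side is described by $\chi_d$.
\item The cut lies between $\chi_c(o_{j,-1})$ and $\chi_c(o_{j,0})$ and splits no block. It then corresponds to a cut $(T_0,T_1)$ of $2^\om$. Its lower side is mutually cofinal with the family consisting of $\chi_c(o_{j,-1})$ and all $\chi_c(g_{y,j,i})$, where $y\in T_0$ is eventually constant or is the greatest element of $T_0$. The upper side is similar.
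\end{itemize}
Finally, let $\G_r$ consist of the points whose restriction to the sorts of $Y[o]$ belongs to $\mathcal Y$.

\emph{Verification that $r<q_y$.} Let $a^\pm,\varphi_a^\pm$ be the witness for $q'_y<q_y$, where $a$ ranges over the sorts of $q_y$. We show that the sorts $(a^\pm)^*$ and the maps $\varphi_a^\pm\eta_{a^\pm}$ form a witness for $r<q_y$.

Every $j_y^-$ has the form $a^-$, and every $j_y^+$ has the form $a^+$. By distinctness, no $a^-$ is a $j_y^+$ and no $a^+$ is a $j_y^-$. So for a cut $d$ of sort $a^-$, the cut $d^*$ is the lowest cut of $C_r$ inside $d$, and for a cut of sort $a^+$ it is the highest one. This gives (2).

Each end of $q'_y$ over $q_y$ is either kept or replaced by a smaller end on the same side. This gives (1).

For (3), let $x\in\G_r$ and put $x'_{e,i}=\eta_e(x_{e^*,i})$. By (b) and Lemma~\ref{top}, the point $x'$ is $N[g_y,H_y]$-generic in $\Sigma_{q'_y}$. Hence $x'\in\G_{q'_y}$. The image of $x$ in $\Sigma_{q_y}$ equals the image of $x'$, and so it belongs to $\G_{q_y}$.
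\end{proof}

\section{The perfect set and doughnut properties}\label{reg}

Let $\tau\in W$ be a $\PP$-name for a subset of $2^\om$, and let $p\in\PP$. Choose a real $s$ such that $\tau$ and $p$ are OD$(s)$, and put $M=L[s]$. In each case we find an extension of $p$ which forces the required property of $\tau$.

\begin{proof}[Proof of Theorem \ref{A}(ii)]
Suppose that no $q<_Mp$ forces $x\in\tau$ for a real $x\notin M$. Then every $q<_Mp$ forces $\tau\subseteq M$, so that $\tau$ is countable.

Otherwise Lemma~\ref{norm}, with $N=M$, gives a template and a name $\dot x$ such that, at every generic point of $U$, the real $\dot x[g,H]$ is not in $M$ and $q$ forces it into $\tau$. Apply Lemmas~\ref{fus} and~\ref{amal} to two copies of this template. The map $y\mapsto\dot x[g_y,H_y]$ is injective. It is also continuous, because each digit of $\dot x$ is decided by a neighbourhood of the generic point $(g_y,H_y)$. Its range is a perfect set, and the condition $r<p$ forces this set to be included in $\tau$.
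\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(iii)]
Let $z$ be Silver generic over $M$, and put $N=M[z]$.

Silver forcing has the Sacks property \cite{bj}. We recall why it follows that every dense open subset $D\in N$ of a countable poset $\{u_n:n<\om\}\in M$ includes a dense set from $M$. There is a function $E\in M$ such that $E(u)$ is a finite set of extensions of $u$ which meets $D$. Let $T_n$ be the finite set of elements reachable from $u_n$ in at most $n$ steps of $E$. By the Sacks property, there is in $M$ a sequence whose $n$th term is a list of at most $n+1$ selectors of $E\res T_n$, one of which takes all its values in $D$. Applying these selectors successively to $u_n$ gives an extension of $u_n$ in $D$.

Thus $M$ and $N$ have the same generic points in $\Sigma_p$, and the relations $q<_Mp$ and $q<_Np$ are equivalent.

Suppose that one condition $q<_Mp$ forces $z\in\tau$ and another forces $z\notin\tau$. Lemma~\ref{norm}, applied to $N$, gives two templates with the same $\lambda$ which yield only conditions of the first and of the second kind, respectively. By Lemma~\ref{amal}, some condition lies below conditions of both kinds. This is impossible.

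Hence for every $M$-generic $z$, either all $q<_Mp$ force $z\in\tau$, or all of them force $z\notin\tau$. By (S3) there is a Silver condition $f\in M$ such that the same alternative holds for all $M$-generic $z\supseteq f$.

There are only countably many dense sets of Silver conditions in $M$. A fusion therefore gives $f'\supseteq f$, with coinfinite domain, all of whose completions are $M$-generic: at step $k$, keep $k$ places free and meet the $k$th dense open set for each of the $2^k$ ways to fill them. Any $q<_Mp$ forces that $\{z:f'\subseteq z\}$ is included in $\tau$ or disjoint from $\tau$.
\end{proof}

\section{Maximal chains in the random model}\label{random}

Here we prove Theorem~\ref{B}. Let $\preccurlyeq$ be a Borel quasi-order, with strict part $\prec$. In this section a chain is a set of pairwise $\preccurlyeq$-comparable points. We use the fact that every analytic chain is included in a Borel chain; see \cite{hms} or \cite[Section 4]{kl14}.

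\begin{lemma}[ZFC]\label{kill}
Let $C$ be a Borel chain and let $f$ be a Borel map from $2^\om$ to the domain of $\preccurlyeq$. There is a Borel chain $D\supseteq C$ for which the coanalytic set
\[
B(D)=\{z:\forall d\in D\ (d\prec f(z)\ \lor\ f(z)\prec d)\}
\]
is null.
\end{lemma}

\begin{proof}
The set $B(D)$ decreases as $D$ grows, and Borel chains are closed under increasing countable unions. So we may assume that $B(D)=B(C)$ modulo null sets for all Borel chains $D\supseteq C$. Suppose that this set is not null, and let $\mu$ be the normalized measure on it. From now on ``almost every'' refers to $\mu$ and to measures derived from it.

Let $z\sim_Dz'$ mean that $f(z)$ and $f(z')$ have the same $\prec$-predecessors in $D$. Let $\mathcal A(D)$ be the $\sg$-algebra, modulo null sets, of Borel sets that are $\sim_D$-invariant on some conull set. It increases with $D$. The measure algebra is separable, so it has no strictly increasing $\om_1$-sequence of $\sg$-subalgebras. Therefore we can fix $D\supseteq C$ such that $\mathcal A(D')=\mathcal A(D)$ for all Borel chains $D'\supseteq D$.

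Choose a conull Borel set $Z\subseteq B(D)$ and a Borel map $h:Z\to2^\om$ which generates $\mathcal A(D)$ and is constant on the $\sim_D$-classes in $Z$. Let $\nu$ be the distribution of $h$. By disintegration there is a Borel map $\zeta:2^\om\times[0,1]\to Z$ which carries the product of $\nu$ and Lebesgue measure to $\mu$, and satisfies $h(\zeta(b,t))=b$ almost everywhere. Put $x(b,t)=f(\zeta(b,t))$.

Fix $t$ such that $T=\{b:h(\zeta(b,t))=b\}$ is conull; almost every $t$ has this property. The points $x(b,t)$, $b\in T$, are strictly comparable with all members of $D$, and any two of them are separated by a member of $D$. Together with $D$ they form an analytic chain, which is included in a Borel chain $D_t$. The set
\[
\{z\in Z:h(z)\in T\ \text{ and }\ x(h(z),t)\prec f(z)\}
\]
is $\sim_{D_t}$-invariant on $Z$. It thus belongs to $\mathcal A(D_t)=\mathcal A(D)$, and so is almost a union of fibres of $h$. Moreover, almost every $z$ lies in $B(D_t)$. Consequently, for almost every $b$, one of the following holds:
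\[
x(b,t)\prec x(b,t')\ \text{ for almost all }t',\qquad\text{or}\qquad
x(b,t')\prec x(b,t)\ \text{ for almost all }t'.
\]

By Fubini's theorem there is $b$ for which this is true for almost all $t$. One of the two alternatives then holds on a set $P$ of values $t$ of positive measure. For almost all $(t,t')\in P\times P$ we get both $x(b,t)\prec x(b,t')$ and $x(b,t')\prec x(b,t)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $a$ be a real which codes countably many coordinates of the generic object, such that $L[a]$ contains codes of the order and of the given Borel chain. Every point of the domain of the order has the form $f(z)$, where $f$ is a Borel map as in Lemma~\ref{kill} coded in $L[a]$, and $z$ is random over $L[a]$.

Work in $L[a]$ and enumerate these maps as $f_\alpha$, $\alpha<\om_1$. Define increasing Borel chains $D_\alpha$, starting with the given one and taking unions at limit stages. At stage $\alpha$ choose the least code of a triple $(D_{\alpha+1},Z,k)$ such that:
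\begin{itemize}
\item $D_{\alpha+1}\supseteq D_\alpha$ is a Borel chain, and $Z$ is a conull Borel set;
\item $k:Z\to D_{\alpha+1}$ is a Borel map, and $k(z)$ is equivalent to or incomparable with $f_\alpha(z)$ for every $z\in Z$.
\end{itemize}
Such a triple exists by Lemma~\ref{kill} and the Jankov--von Neumann uniformization theorem.

These requirements are $\Pi^1_1$ in the codes, so they persist in the random extension. There, every point of the domain is equivalent to or incomparable with a member of some $D_\alpha$. Hence the set $C$ of all points equivalent to a member of some $D_\alpha$ is a maximal chain. The recursion uses the canonical wellordering of $L[a]$, so $C$ is $\Sigma^1_2(a)$. Its complement in the domain consists of the points incomparable with a member of some $D_\alpha$, and is $\Sigma^1_2(a)$ as well.

These chains belong to $L(\R)$. By a theorem of Solovay (see \cite{sacks}), the model $L(\R)$ of the extension by $\om_1$ random reals satisfies ZF+DC and has a translation invariant countably additive extension of Lebesgue measure to all sets. This proves the second claim.
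\end{proof}

\section{Remarks and questions}\label{last}

The Baire property cannot be added to Theorem~\ref{A}. The reason is a variant of the standard proof that $\mathrm{add}(\mathcal M)\le\mathfrak b$.

\begin{proposition}[ZF+DC]
If all sets of reals have the Baire property, then every $\le^*$-chain $C\subseteq\R^\om$ is bounded. Hence there is no pantachy.
\end{proposition}

\begin{proof}
For $c\in C$ put $c^+(n)=\max\{n,\lceil c(0)\rceil,\dots,\lceil c(n)\rceil\}$. Let $E_c$ be the meager set of all $a\in2^\om$ which have a $1$ in $[n,c^+(n)]$ for almost all $n$. These sets increase along $C$. Let $E$ be their union, and let $R$ be the set of pairs $(a,b)\in E^2$ such that every $E_c$ containing $b$ contains $a$. For each $b$ the section of $R$ at $b$ is meager, and $E^2=R\cup R^{-1}$. By the Kuratowski--Ulam theorem, $E$ is meager.

So there are $u\in2^\om$ and a partition of $\om$ into intervals $I_k$ such that every $a\in E$ differs from $u$ on almost all $I_k$; see \cite{bj}. Suppose that $c^+(\min I_k)>\max I_k$ for infinitely many $k$. Let $a$ equal $u$ on infinitely many non-adjacent intervals of this kind, and equal $1$ elsewhere. Then $a\in E_c$, a contradiction. Hence, for almost all $k$, we have $c(n)\le\max I_{k+1}$ whenever $n\in I_k$. This bound does not depend on $c$.
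\end{proof}

By Shelah's model \cite{sh} for the Baire property, no inaccessible cardinal is therefore needed for the consistency of ZF+DC with the absence of pantachies.

Two questions remain open. The first is whether a pantachy is consistent with ZF+DC and the Lebesgue measurability of all sets. The proof of Theorem~\ref{A}(iii) does not adapt to this case, because generic points of $\Sigma_p$ need not remain generic after a random real is added. The second is whether Theorem~\ref{A} holds for maximal chains in $\mathcal P(\om)/\mathrm{fin}$ or in the rate of growth order. Our charts use the density of the coordinate orders, and they do not cover these cases.

\begin{thebibliography}{99}
\bibitem{bj} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.
\bibitem{hms} L. Harrington, D. Marker and S. Shelah, Borel orderings, \emph{Trans. Amer. Math. Soc.} 310 (1988), 293--302.
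\bibitem{h07} F. Hausdorff, Untersuchungen \"uber Ordnungstypen IV, V, \emph{Ber. Verh. K\"onigl. S\"achs. Ges. Wiss. Leipzig} 59 (1907), 84--159.
\bibitem{h09} F. Hausdorff, Die Graduierung nach dem Endverlauf, \emph{Abh. K\"onigl. S\"achs. Ges. Wiss. Leipzig} 31 (1909), 295--334.
\bibitem{hs} H. Horowitz and S. Shelah, Madness and regularity properties, arXiv:1704.08327.
\bibitem{kan} V. Kanovei, Linear ROD subsets of Borel partial orders are countably cofinal in the Solovay model, arXiv:1004.5542.
\bibitem{kl12} V. Kanovei and V. Lyubetsky, An infinity which depends on the axiom of choice, \emph{Appl. Math. Comput.} 218 (2012), 8196--8202.
\bibitem{kl14} V. Kanovei and V. Lyubetsky, On countable cofinality and decomposition of definable thin orderings, arXiv:1412.0195.
\bibitem{kar} A. Karagila, Preserving dependent choice, \emph{Bull. Pol. Acad. Sci. Math.} 67 (2019), 19--29.
\bibitem{lz} P. Larson and J. Zapletal, \emph{Geometric Set Theory}, Amer. Math. Soc., 2020.
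\bibitem{lav} R. Laver, Linear orders in $(\om)^\om$ under eventual dominance, in \emph{Logic Colloquium '78}, North-Holland, 1979, 299--302.
\bibitem{sacks} G. Sacks, Measure-theoretic uniformity in recursion theory and set theory, \emph{Trans. Amer. Math. Soc.} 142 (1969), 381--420.
\bibitem{sch1} J. Schilhan, Tree forcing and definable maximal independent sets in hypergraphs, \emph{J. Symb. Log.} 87 (2022), 1419--1458.
\bibitem{sch2} J. Schilhan, Maximal sets without choice, arXiv:2208.00923.
\bibitem{sh} S. Shelah, Can you take Solovay's inaccessible away?, \emph{Israel J. Math.} 48 (1984), 1--47.
\bibitem{sol} R. Solovay, A model of set-theory in which every set of reals is Lebesgue measurable, \emph{Ann. of Math.} 92 (1970), 1--56.
\end{thebibliography}

\end{document}
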